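\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper, total={6.3in, 8.5in}]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}

\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\ILog}{ILog}
\def\Di{\lozenge}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\MM{\mathbb{M}}
\def\dn{{\downarrow}}
\def\up{{\uparrow}}
\def\vf{\varphi}
\def\emp{\varnothing}
\def\one{\mathbf{1}}
\def\Sft{\mathrm{S4.2}}
\def\clW{\mathcal{W}}
\def\Conv{\noindent{\bf Convention}. }

\title{Modal Logics of Discrete Spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

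\begin{document}

\begin{abstract}
The modal logic of the causal order of real Minkowski spacetime is $\Sft$.
In 1980, Goldblatt asked what happens when the reals are replaced with the integers.
Over the integers, the causal order and the coordinatewise order give two different
families of frames. We solve the decision problem for all members of both.

The logic of the causal order on $\ZZ^{1+d}$ is $\Sft$ for $d\geq 2$, and it is
$\Pi^0_1$-complete for $d=1$. The logic of the coordinatewise order on $\ZZ^n$ is
decidable for $n\leq 2$, and it is $\Pi^0_1$-complete for $n\geq 3$.
In the undecidable cases there is no recursive axiomatization, even for the
corresponding intermediate logics.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about propositional logics of ordered integer lattices.
The {\em Minkowski lattice} $\MM_d$, $d\geq 1$, is the set $\ZZ\times\ZZ^d$ with the
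causal order
$$(t,x)\leq (t',x') \text{ iff } |x'-x|\leq t'-t,$$
where $|\cdot|$ is the Euclidean norm. By $\ZZ^n$ we mean the direct power of
$(\ZZ,\leq)$. In these frames $\Box\vf$ has the Diodorean reading: $\vf$ holds now
and everywhere in the future.

\smallskip
The real case was settled by Goldblatt \cite{Gol80} and Shehtman \cite{She83}: the logic
of Minkowski spacetime is $\Sft$, the logic of directed preorders.
Goldblatt \cite{Gol80} posed the problem of describing the logic of discrete spacetime,
where $\ZZ$ takes the place of $\RR$. The problem has two readings. The literal one
gives the frames $\MM_d$. The other starts from the fact that the real Minkowski plane
is isomorphic to the direct square of $(\RR,\leq)$, and leads to $\ZZ^2$ and the higher
powers $\ZZ^n$; see \cite{Phi98}. The readings differ already in the plane: a point has
three immediate successors in $\MM_1$ and two in $\ZZ^2$.

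The logic of $(\ZZ,\leq)$ is finitely axiomatizable and decidable \cite{Bull65}.
Shapirovsky \cite{Sha19} proved that the logics of all $\ZZ^n$ have the finite model
property, leaving open whether they are decidable or recursively axiomatizable.
Agnew \cite{Agn26} extended the finite model property to all classes of well-founded
transitive frames without infinite antichains.

Two groups of results on other frames are close to ours. The first concerns
intervals in discrete linear orders. The logic of reflexive inclusion over finite orders
is decidable \cite{MPS10}, while that of irreflexive inclusion is not \cite{MM14}.
The second concerns intermediate logics of products. Medvedev's logic \cite{AK26} and
the logic of chequered sets \cite{Xiao26} were recently shown to be undecidable; in
both, the number of factors is unbounded. Our frames are reflexive and their dimension
is fixed.

\smallskip
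We obtain the following classification.
\begin{center}
\begin{tabular}{lll}
Frame & Modal logic & \\ \hline
$\ZZ^2$ & decidable, in PSpace & Theorem \ref{thm:plane}\\
$\ZZ^n$, $n\geq 3$ & $\Pi^0_1$-complete & Theorem \ref{thm:powers}\\
$\MM_1$ & $\Pi^0_1$-complete & Theorem \ref{thm:mink1}\\
$\MM_d$, $d\geq 2$ & $\Sft$ & Theorem \ref{thm:minkd}
\end{tabular}
\end{center}
In the second and third cases the intermediate logic is $\Pi^0_1$-complete too, and
so the axiomatization problem has a negative solution. For $\ZZ^2$, decidability gives
a recursive axiomatization; we do not determine whether there is a finite one.

Our starting point is the treatment of finite height in \cite{Sha25}, which develops
\cite{SS16}. There a frame is studied through finite {\em tuned partitions}, assembled
from partitions of clusters, and the top part of a model is described by a formula.
Our frames have infinite height. However, finitely many downsets always reduce
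the cones of $\ZZ^n$ and $\MM_1$ to a finite skeleton of cells, which can be refined
as if they were clusters. This gives the upper bounds. The same skeleton shows that
a formula can control a few consecutive layers at the top of a downset, although the
language has no next-step operator. These layers have unbounded width, which gives
the lower bounds.

Section \ref{sec:prel} fixes the notation. In Section \ref{sec:tuned} we construct the
tuned partitions and prove the upper bounds. Section \ref{sec:layers} contains the
definability lemmas. In Section \ref{sec:undec} we use them to encode the word problem
for groups in $\ZZ^n$, and two-counter machines in $\MM_1$. Section \ref{sec:high} deals
with the remaining Minkowski lattices, by a separate argument based on Pythagorean triples.

\section{Terminology and notation}\label{sec:prel}

Basic notions of modal and intuitionistic logic are as in \cite{CZ}.

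\subsection{Frames and logics}

\subsubsection*{\underline{Logics of preorders}}
For a preorder $F$, let $\Log F$ be the set of modal formulas valid in $F$, and
$\ILog F$ the set of intuitionistic formulas valid in $F$. The primitive modality is $\Di$.
The G\"odel--Tarski translation reduces $\ILog F$ to $\Log F$.
Hardness and completeness refer to many-one reductions.

For a subset $Y$ of $F$, put $\dn Y=\{x\mid x\leq y \text{ for some } y\in Y\}$;
$Y$ is a {\em downset} if $Y=\dn Y$. The set $\up Y$ and {\em upsets} are defined dually.
A {\em p-morphism} is a map $f$ between preorders such that $f[\up x]=\up f(x)$ for all
$x$. Preimages under $f$ commute with $\dn$. If $f$ maps $F$ onto $G$, then
$\Log F\subseteq\Log G$.

\subsubsection*{\underline{Cones}}
The upset of the origin in $\ZZ^n$ is $\omega^n$. In $\MM_d$ it is
$$C_d=\{(t,x)\in\ZZ\times\ZZ^d \mid |x|\leq t\}.$$
We call these posets {\em cones}. In a cone $X$, we have $x\leq y$ iff $y-x\in X$.
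So every point-generated subframe of the lattice, or of its cone, is a translate of the cone.
In particular, the lattice and its cone have the same logics.

The unit vectors of $\omega^n$ are $e_1,\dots,e_n$, and $\|x\|$ is the sum of the
coordinates of $x\in\omega^n$.

\subsection{Systems of inclusions}
It will be convenient to write conditions on downsets in place of intuitionistic formulas.

\begin{definition}
An {\em expression} is built from variables by Boolean set operations and $\dn$.
A {\em system} is a finite set of inclusions between expressions, with a distinguished
variable $R$. Its {\em solution} in a cone $X$ assigns downsets of $X$ to the variables
so that all the inclusions hold and $R\neq\emp$.
\end{definition}

Restriction to an upset commutes with Boolean operations and with $\dn$. Hence, if
$r\in R$, the restriction of a solution to $\up r$ is, after translation, again a solution.

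\begin{proposition}\label{prop:systems}
From a system one can compute an intuitionistic formula $\vf$ such that, for each cone
$X$, the system has a solution in $X$ iff $\vf\notin\ILog X$.
\end{proposition}
\begin{proof}
By a {\em term} we mean an expression obtained from variables, $\emp$ and $X$ by the
operations $s\cup t$, $s\cap t$ and $\dn(s\setminus t)$. If $A$ is a Boolean combination
of terms, then $\dn A$ is equivalent to a term: put $A$ in disjunctive normal form and
distribute $\dn$ over the union. By induction, every expression is equivalent to a Boolean
combination of terms. Since $A\subseteq B$ means $\dn(A\setminus B)=\emp$, the inclusions
of the system amount to one equation $s=\emp$, where $s$ is a term.

Translate terms into formulas, keeping the variables and putting
$$\emp^\circ=\top,\quad X^\circ=\bot,\quad (s\cup t)^\circ=s^\circ\wedge t^\circ,\quad
(s\cap t)^\circ=s^\circ\vee t^\circ,\quad (\dn(s\setminus t))^\circ=t^\circ\to s^\circ.$$
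Intuitionistic valuations correspond to assignments of downsets: a variable is assigned
the set of points where it is false. Then the value of any term $t$ is the set of points
where $t^\circ$ is false. Let $\vf$ be $s^\circ\to R$. A solution refutes $\vf$.
Conversely, if $\vf$ is refuted, then at some point $r$ the formula $s^\circ$ is true and
$R$ is false. The restriction to $\up r$ gives a solution.
\end{proof}

\section{Tuned partitions and upper bounds}\label{sec:tuned}

\Conv In this section $X$ is $\omega^n$ or $C_1$. Using the coordinates $(t+x,t-x)$, we
identify $C_1$ with the subposet of $\omega^2$ formed by the pairs with even sum.

\subsection{Cells and finite quotients}
For $x\in\omega^n$, let $x^N$ be the result of replacing each coordinate $x_i$ with
$\min(x_i,N)$. Points $x,y$ of $X$ are in the same {\em $N$-cell} if $x^N=y^N$.
There are finitely many $N$-cells, and each is a singleton or is infinite.

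\begin{lemma}\label{lem:cells}
Every downset of $X$ is a union of $N$-cells for all sufficiently large $N$.
\end{lemma}
\begin{proof}
By Dickson's lemma, the complement of a downset of $\omega^n$ is $\up Z$ for a finite
$Z$. If $N$ bounds the coordinates of $z\in Z$, then $z\leq x$ iff $z\leq x^N$.
A downset of $C_1$ is the trace of its downward closure in $\omega^2$.
\end{proof}

The partition given by an equivalence $\sim$ on $X$ is {\em tuned}, if $x'\sim x\leq y$
implies $x'\leq y'\sim y$ for some $y'$. In this case the projection onto the quotient
frame is a p-morphism; here one class is below another if this is so for some of their
elements. See \cite[Section 4]{Sha25}.

For $m\geq 1$, let $x\sim_{N,m}y$ mean that $x$ and $y$ are in the same $N$-cell and are
coordinatewise congruent modulo $2m$. This equivalence has finitely many classes. It is
preserved by adding an element of $X$, so it is tuned: take $y'=x'+(y-x)$.
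The finite quotient frame $X_{N,m}$ is computable from $N$ and $m$. Each class is cofinal
in its cell, and each infinite cell contains at least $m$ classes.

The finite model property of $\Log X$ follows from \cite{Sha19,Agn26}. We need the
following effective form.

\begin{theorem}\label{thm:upper}
$\Log X=\bigcap_{N,m}\Log X_{N,m}$. Consequently, $\Log X$ and $\ILog X$ are in $\Pi^0_1$.
\end{theorem}
\begin{proof}
The inclusion $\subseteq$ holds because the partitions are tuned.

Suppose that $\vf$ is refuted in a model $M$ on $X$. Let $\Psi$ be the set of subformulas
of $\vf$, and $m=2^{|\Psi|}$. The {\em type} of a point is the set of formulas of $\Psi$
true at it in $M$. By Lemma \ref{lem:cells}, choose $N$ such that for each $\psi\in\Psi$
the truth value of $\Di\psi$ is constant on $N$-cells. Since infinite cells contain at least
$m$ classes, there is a map $g:X\to X$ with the following properties: it sends each cell
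into itself; it is constant on $\sim_{N,m}$-classes; every type occurring in a cell $Q$
occurs in $g[Q]$.

Let a variable be true at $x$ in $M'$ iff it is true at $g(x)$ in $M$. We show by induction
on $\psi\in\Psi$ that
$$M',x\vDash\psi \text{ iff } M,g(x)\vDash\psi.$$
Only the case of $\Di\psi$ needs an argument. If $x\leq y$ and $M',y\vDash\psi$, then
$M,g(y)\vDash\psi$. So in $M$ the formula $\Di\psi$ holds at $g(y)$, hence at $y$, at $x$,
and at $g(x)$. Conversely, let $M,g(x)\vDash\Di\psi$. Then $M,x\vDash\Di\psi$, so
$M,y\vDash\psi$ for some $y\geq x$. Some class in the cell of $y$ is sent by $g$ to a
point with the type of $y$. This class contains a point $y'\geq y$, and $M',y'\vDash\psi$.

Thus $M'$ refutes $\vf$. Its valuation is constant on classes, so $X_{N,m}$ refutes $\vf$.
\end{proof}

\subsection{Decidability in the plane}
For $\omega^2$, the search over $N$ can be bounded. We compare rows up to repetition of
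entries, an idea used for finite interval structures in \cite{MPS10}. Here we also have
to account for the infinite cells.

\begin{theorem}\label{thm:plane}
$\Log\ZZ^2$ is decidable in polynomial space.
\end{theorem}
\begin{proof}
We decide whether $\vf$ is satisfiable in $\omega^2$. Let $\Psi$ be the set of its
subformulas, and $k=|\Psi|$. For $\Delta\subseteq\Psi$, a {\em $\Delta$-type} is a set
$\tau\subseteq\Delta$ that respects the Boolean connectives on $\Psi$ and satisfies
$$\Di\psi\in\tau \text{ iff } \psi\in\Delta \qquad (\Di\psi\in\Psi).$$
Write $\Gamma\to\Delta$ if $\Delta$ is the union of $\Gamma$ and one $\Delta$-type. Write
$\Gamma\Rightarrow\Delta$ if $\Delta$ is the union of $\Gamma$ and a non-empty family of
$\Delta$-types. Either relation implies both $\Delta\to\Delta$ and $\Delta\Rightarrow\Delta$.

A {\em table} is an array $\Delta(i,j)$, $0\leq i\leq a$, $0\leq j\leq b$, such that
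\begin{align*}
\Delta(i+1,j)\cup\Delta(i,j+1)&\to\Delta(i,j) &&\text{if $i<a$ and $j<b$},\\
\Delta(i+1,j)\cup\Delta(i,j+1)&\Rightarrow\Delta(i,j) &&\text{if $i=a$ or $j=b$}.
\end{align*}
Entries outside the array are read as $\emp$. We claim:
\begin{equation}\label{eq:table}
\text{$\vf$ is satisfiable in $\omega^2$ iff there is a table with $\vf\in\Delta(0,0)$.}
\end{equation}
Given a model, put $\Delta(x)=\{\psi\in\Psi\mid x\vDash\Di\psi\}$, and choose $N$ such
that $\Delta$ is constant on $N$-cells. Its restriction to $[0,N]^2$ is a table: the
condition at $(i,j)$ is witnessed by the types of the points in the cell of $(i,j)$.

Given a table, choose witnessing types for each entry, and put
$$Q_{ij}=\{x\in\omega^2\mid \min(x_1,a)=i,\ \min(x_2,b)=j\}.$$
Assign the types chosen for $(i,j)$ to the points $x$ of $Q_{ij}$ cyclically, according to
$\|x\|$. Then each of them occurs cofinally in $Q_{ij}$. So the types occurring in $\up x$,
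for $x\in Q_{ij}$, are those chosen for the entries $(i',j')\geq(i,j)$. By downward
induction, their union is $\Delta(i,j)$. Make a variable true at $x$ iff it belongs to the
type assigned to $x$. By induction, the same equivalence holds for all formulas in $\Psi$.
This proves \eqref{eq:table}.

\smallskip
A {\em row} is a weakly decreasing finite sequence of subsets of $\Psi$. Its
{\em reduct} is obtained by deleting repetitions, and has length at most $k+1$.
A {\em strip} is a pair of rows of equal length, upper and lower, such that the lower row
satisfies the above conditions for $j<b$ with respect to the upper one.
Tables and strips are preserved by two operations: inserting a copy of a column immediately
to its left (as $\Delta\to\Delta$ and $\Delta\Rightarrow\Delta$), and deleting the left one
of two equal adjacent columns.

Draw an edge from $\rho$ to $\rho'$ if they are the reducts of the upper and the lower
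row of a strip. A table with $\vf\in\Delta(0,0)$ gives a path which starts at a one-row
table without repetitions and ends at a row whose first entry contains $\vf$. Conversely,
such a path gives such a table. Indeed, suppose that the bottom row of a table and the upper
row of a strip have the same reduct. By duplicating columns in both, we make these rows
equal, and then we append the lower row of the strip to the table.

Every edge is witnessed by a strip with at most $2k+1$ columns, and every entry needs at
most $k$ types. So the path can be guessed and checked one edge at a time in polynomial
space. It remains to apply Savitch's theorem.
\end{proof}

\begin{problem}
Is $\Log\ZZ^2$ finitely axiomatizable?
\end{problem}

\section{Definability of layers}\label{sec:layers}

The following notion is modelled on the bounded branching formulas of Gabbay and de Jongh
\cite{GdJ74}. Their formulas forbid more branches than there are immediate successors.
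We ask for exactly as many branches as there are immediate successors, so that every
successor has to be used.

\begin{definition}
Downsets $E_1,\dots,E_k$ {\em split} a downset $D$, if
$$E_i\cap E_j\subseteq D \text{ for all } i\neq j,\qquad
D\subseteq\dn(E_i\setminus D)\text{ for all } i.$$
We write $D\lhd_k E$, if $D$ is split by $k$ downsets included in $E$.
\end{definition}

Note that $D\lhd_k E$ implies $D\subseteq E$. With $k$ fresh variables, $D\lhd_k E$ can be
used as a condition in a system.

\subsection{Layers in direct powers}

\begin{example}\label{ex:simplex}
In $\omega^k$, put $\nabla_N=\{x\mid \|x\|\leq N\}$. Then $\nabla_N\lhd_k\nabla_{N+1}$.
Indeed, let
$$E_i=\nabla_N\cup\{x\mid \|x\|=N+1,\ x_1+2x_2+\dots+kx_k\equiv i \pmod k\}.$$
Each point of $\nabla_N$ is below a point $x$ with $\|x\|=N$, and the successors $x+e_l$
give all residues.
\end{example}

\begin{lemma}[Splitting lemma]\label{lem:split}
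Let $E_1,\dots,E_k$ split $D$ in $\omega^k$. Then:
\begin{enumerate}
\item $D$ is finite;
\item if $x$ is maximal in $D$, then $x+e_1,\dots,x+e_k$ belong, in some order, to
$E_1\setminus D,\dots,E_k\setminus D$;
\item $x+e_l\in E_1\cup\dots\cup E_k$ for all $x\in D$ and $l\leq k$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:cells}, choose $N$ such that $D$ and all $E_i$ are unions of $N$-cells.
Let $x$ be maximal in $D\cap[0,N]^k$. For each $i$, take $y\geq x$ in $E_i\setminus D$.
Then $y^N\in E_i\setminus D$ and $x<y^N$, so $x+e_{l(i)}\leq y^N$ for some $l(i)$.
The point $x+e_{l(i)}$ is in $[0,N]^k$ and in $E_i$. By maximality, it is not in $D$.
Since the sets $E_i\setminus D$ are pairwise disjoint, $i\mapsto l(i)$ is a permutation.

It follows that all coordinates of $x$ are less than $N$. So
$D\cap[0,N]^k\subseteq[0,N-1]^k$, and since $D$ is a union of cells,
$D\subseteq[0,N-1]^k$. This gives (1) and (2). For (3), apply (2) to a maximal point of
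$D$ above $x$.
\end{proof}

A {\em $k$-face} of $\omega^n$ is obtained by setting $n-k$ of the coordinates to zero.
It is a downset isomorphic to $\omega^k$. Hence the example and the lemma also apply to
downsets of $\omega^n$ included in a $k$-face, with $e_l$ ranging over the unit vectors of
that face.

\subsection{Layers in the Minkowski plane}
We return to the coordinates $(t,x)$ on $C_1$. The immediate successors of $(t,x)$ are
$(t+1,x-1)$, $(t+1,x)$ and $(t+1,x+1)$. Put $H_T=\{(t,x)\in C_1\mid t\leq T\}$.
Here splitting determines the shape of a downset completely.

Write $D\lessdot D'$, if $D$ is split by three downsets whose union is $D'$, and $D'$ is
also split by three downsets.

\begin{lemma}\label{lem:slices}
For non-empty downsets of $C_1$, we have $D\lessdot D'$ iff $D=H_T$ and $D'=H_{T+1}$ for
some $T\geq 0$.
\end{lemma}
\begin{proof}
The sets $H_T\cup\{(T+1,x)\in C_1\mid x\equiv i \pmod 3\}$ split $H_T$, and their union is
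$H_{T+1}$. This gives the `if' direction.

Let $E_1,E_2,E_3$ split a non-empty $D$. The map $a\mapsto(\|a\|,a_3-a_1)$ is a p-morphism
from $\omega^3$ onto $C_1$. The preimages of the $E_i$ split the preimage of $D$, so $D$ is
finite by Lemma \ref{lem:split}. Let $T$ be the largest time coordinate in $D$, and let
$(T,x)\in D$. Each $E_i\setminus D$ contains a point above $(T,x)$, and so contains an
immediate successor of it. Hence the three successors lie in three different sets $E_i$.
If $(T,x+1)$ is in $C_1$, then it is below two of these successors. So it belongs to two
of the $E_i$, and therefore to $D$. The same holds for $(T,x-1)$. Thus $D$ contains all
points of $C_1$ with time $T$, and $D=H_T$.

Suppose that $D'=E_1\cup E_2\cup E_3$ is also split by three downsets. Then $D'=H_{T'}$
with $T'>T$. The point $(T+2,0)$ is above all three successors of $(T,0)$, so it is in no
$E_i$. Hence $T'=T+1$.
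\end{proof}

\section{Lattices whose logics are not recursively axiomatizable}\label{sec:undec}

\subsection{Direct powers via the word problem}
The boundary of a finite downset in $\omega^3$ is a staircase surface, which projects
onto a plane along the diagonal; this picture is familiar from monomial ideals
\cite[Chapter 3]{MS05}. We use such a surface as a disc that contracts a given loop.

\subsubsection*{\underline{The source problem}}
An {\em instance} is a finite simplicial complex $K$ with three distinct vertices
$a_1,a_2,a_3$, pairwise joined by edges. It is {\em positive}, if the loop $a_1a_2a_3a_1$
is null-homotopic in the geometric realization $|K|$.

The set of positive instances is $\Sigma^0_1$-hard. Indeed, by the Novikov--Boone theorem,
the halting problem reduces to the word problem for finitely presented groups
\cite[Chapter 12]{Rot95}. Given a presentation and a word, triangulate the presentation
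complex and represent the word by a closed edge path. Attach a triangulated annulus along
this path so that its free boundary consists of three edges. That boundary is
null-homotopic iff the word represents the identity.

\subsubsection*{\underline{The system}}
Fix $n\geq 3$ and an instance. Let $V$ be the vertex set of $K$, and let $\sigma_i$ be the
edge $\{a_1,a_2,a_3\}\setminus\{a_i\}$. Consider the following system, in which $i$ ranges
over $1,2,3$:
\begin{align}
&A_1,\dots,A_n \text{ split } R; \label{s:root}\\
&R\subseteq D_0\lhd_3 D_1\lhd_3 D_2\lhd_3 D_3,\qquad
  D_3\cap A_l\subseteq R \text{ for } 3<l\leq n; \label{s:layers}\\
&R\subseteq B_i\subseteq D_3,\qquad B_i\cap A_i\subseteq R,\qquad
  (B_i\cap D_0)\lhd_2 B_i; \label{s:faces}\\
&D_3\subseteq\bigcup_{v\in V}P_v,\qquad
  \bigcap_{v\in S}P_v\subseteq D_0 \text{ for each non-empty $S\subseteq V$ with $S\notin K$};
  \label{s:colours}\\
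&B_i\cap P_v\subseteq D_0 \text{ for each } v\in V\setminus\sigma_i. \label{s:sides}
\end{align}

\begin{lemma}\label{lem:disc-to-solution}
If the instance is positive, then the system has a solution in $\omega^n$.
\end{lemma}
\begin{proof}
Regard $|K|$ as a subset of $\RR^V$ via barycentric coordinates. Let $\Theta$ be the
triangle of non-negative vectors in $\RR^3$ with sum $1$. By assumption, there is a
continuous $g:\Theta\to|K|$ which sends the side $x_i=0$ into $|\sigma_i|$, for $i=1,2,3$.
By uniform continuity, choose $M\geq 3$ such that the images of any two points at
$\ell_1$-distance at most $4/M$ differ by less than $1/|V|$ in every coordinate.

Put $R=\{0\}$ and $A_l=\{0,e_l\}$. Identify $\omega^3$ with the face of the first three
coordinates, and in this face put
$$D_j=\nabla_{M-3+j},\qquad B_i=\{x\in D_1\mid x_i=0\}.$$
Conditions \eqref{s:root}--\eqref{s:faces} hold by Example \ref{ex:simplex}.
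For $x\in\omega^3$ with $\|x\|=M$, let $\gamma(x)$ be a vertex whose coordinate in $g(x/M)$
is at least $1/|V|$. Put $P_v=\dn\gamma^{-1}(v)$. The union of these sets is $D_3$.

Let $y\in D_3\setminus D_0$, and fix $x\geq y$ in $\omega^3$ with $\|x\|=M$. If $y\in P_v$,
then $v=\gamma(x')$ for some $x'\geq y$. Since $\|y\|\geq M-2$, the $\ell_1$-distance
between $x$ and $x'$ is at most $4$. So $v$ has a positive coordinate in $g(x/M)$.
Thus all $v$ with $y\in P_v$ belong to the simplex supporting $g(x/M)$, which gives
\eqref{s:colours}. If also $y\in B_i$, we can choose $x$ with $x_i=0$. Then this simplex is
included in $\sigma_i$, which gives \eqref{s:sides}.
\end{proof}

\begin{lemma}\label{lem:solution-to-disc}
If the system has a solution in $\omega^n$, then the instance is positive.
\end{lemma}
\begin{proof}
We first normalize the solution. By \eqref{s:root} and Lemma \ref{lem:split}, $R$ is finite.
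Restricting the solution to the upset of a maximal point of $R$, we may assume that
$R=\{0\}$. By the same lemma, after a permutation of coordinates, $e_l\in A_l\setminus R$
for all $l$. By \eqref{s:layers}, $e_l\notin D_3$ for $l>3$, so $D_3$ is included in the
face $\omega^3$. By \eqref{s:faces}, $B_i$ is included in the $2$-face of $\omega^3$ given
by $x_i=0$.

Put $\one=(1,1,1)$. Applying Lemma \ref{lem:split} three times, we obtain:
\begin{equation}\label{eq:thick}
\text{$D_0$ is finite, $0\in D_0$, and $x+\one\in D_3$ for all $x\in D_0$.}
\end{equation}
For $y\in\omega^3$, let $c(y)=\{v\mid y\in P_v\}$. If $y\leq y'$, then
$c(y)\supseteq c(y')$. By \eqref{s:colours}, $c(y)$ is a non-empty simplex of $K$ for each
$y\in D_3\setminus D_0$. Moreover,
\begin{equation}\label{eq:side}
\text{if $y\in\omega^3\setminus D_0$ and $y_i=0$, then $c(y)\subseteq\sigma_i$.}
\end{equation}
To see this, go up from $0\in B_i\cap D_0$ to $y$ by unit steps. By \eqref{s:faces} and
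Lemma \ref{lem:split}, each such step from a point of $B_i\cap D_0$ leads to $B_i$.
So the first point $y'$ of the path outside $D_0$ is in $B_i$. Now
$c(y)\subseteq c(y')\subseteq\sigma_i$ by \eqref{s:sides}.

\smallskip
Next we construct the disc. Consider the standard triangulation $\Lambda$ of the plane
$\RR^3/\RR\one$ by the lines on which some difference $u_i-u_j$, $i\neq j$, is an integer.
Its vertices are the classes of $u\in\ZZ^3$. Its triangles are given by the triples
$u,\ u+e_i,\ u+e_i+e_j$ with $i\neq j$.

For $u\in\ZZ^3$, let $u^+$ be the result of replacing the negative coordinates with zeros.
Let $\rho(u)=(u+t\one)^+$, where $t$ is the least integer for which this point is not in
$D_0$. By \eqref{eq:thick}, such a $t$ exists, and
$$\rho(u)\leq(u+(t-1)\one)^++\one\in D_3.$$
So $\rho(u)\in D_3\setminus D_0$. The point $\rho(u)$ depends only on the class of $u$.
For each vertex $u$ of $\Lambda$, choose $\gamma(u)\in c(\rho(u))$.

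The map $\gamma:\Lambda\to K$ is simplicial. Indeed, since
$$u\leq u+e_i\leq u+e_i+e_j\leq u+\one,$$
all integer representatives of the vertices of a triangle form a chain. So the three values
of $\rho$ form a chain too. If $y$ is the least of them, then the three values of $\gamma$
belong to the simplex $c(y)$.

Choose $N$ with $D_0\subseteq[0,N-1]^3$. The hexagon given by $|u_i-u_j|\leq N$ for all
$i,j$ is a union of triangles of $\Lambda$. Represent its boundary points by vectors whose
least coordinate is $0$ and whose largest coordinate is $N$. The boundary consists of the
three arcs $u_i=0$; for $\{i,j,l\}=\{1,2,3\}$, the arc $u_i=0$ joins $Ne_j$ to $Ne_l$.
A vertex $u$ of this arc is not in $D_0$, so $\rho(u)\leq u$, and the $i$-th coordinate of
$\rho(u)$ is $0$. By \eqref{eq:side}, $\gamma$ maps the arc into $|\sigma_i|$. In particular,
$\gamma(Ne_j)\in\sigma_i\cap\sigma_l=\{a_j\}$. Hence the restriction of $\gamma$ to the
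boundary is homotopic to the loop $a_1a_2a_3a_1$. It extends over the hexagon, so this loop
is null-homotopic.
\end{proof}

From these two lemmas, Proposition \ref{prop:systems} and Theorem \ref{thm:upper}, we get:

\begin{theorem}\label{thm:powers}
For every $n\geq 3$, the logics $\ILog\ZZ^n$ and $\Log\ZZ^n$ are $\Pi^0_1$-complete.
\end{theorem}

\subsection{The Minkowski plane via counter machines}
If a word is written on one time slice of $C_1$, then the points of an earlier slice see
exactly its factors of some fixed length. The use of such factors to measure counters
comes from Marcinkowski and Michaliszyn \cite{MM14}, who work with an irreflexive modality.
Lemma \ref{lem:slices} makes it available in the intuitionistic language.

Let $\clW$ be a family of subsets of a finite alphabet. A word $w$ is {\em $\ell$-correct}
for $\clW$, if $1\leq\ell\leq|w|$ and the set of letters of each factor of $w$ of length
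$\ell$ belongs to $\clW$.

We consider two-counter machines. An instruction specifies a source state, a target state,
the outcomes of the zero tests on both counters, and increments
$\delta_1,\delta_2\in\{-1,0,1\}$. A machine {\em halts}, if it can reach its final state
from its initial state with zero counters; we assume that these two states are distinct.
Halting is $\Sigma^0_1$-complete \cite{Min67}.

\begin{lemma}\label{lem:windows}
From a two-counter machine one can compute a regular language $L$ and a family $\clW$ such that:
\begin{enumerate}
\item if $L$ contains an $\ell$-correct word for some $\ell$, then the machine halts;
\item if the machine halts, then $L$ contains an $\ell$-correct word $w$ such that $\ell$ and
$|w|$ are odd and $|w|\geq\ell+6$.
\end{enumerate}
\end{lemma}
\begin{proof}
A word of $L$ consists of non-empty blocks $w_0,\dots,w_m$. Each letter of $w_k$ records
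$k\bmod 3$ and an instruction $I_k$. For $i=1,2$, exactly one position of each block is
marked $\mathrm{old}_i$, and exactly one is marked $\mathrm{new}_i$; a position may have
several marks. Let $x_i(k)$ and $y_i(k)$ be their distances from the first position of $w_k$.
We require that:
\begin{itemize}
\item $I_0,\dots,I_m$ is a path from the initial state to the final state;
\item $x_1(0)=x_2(0)=0$;
\item $x_1(k),x_2(k)$ agree with the tests of $I_k$, and the differences $y_i(k)-x_i(k)$
are its increments.
\end{itemize}
For each $k<m$, we call three pairs of positions {\em links}. The link of sort
$(0,k\bmod 3)$ joins the first positions of $w_k$ and $w_{k+1}$. For $i=1,2$, the link of
sort $(i,k\bmod 3)$ joins $\mathrm{new}_i$ in $w_k$ to $\mathrm{old}_i$ in $w_{k+1}$.
For each of the nine sorts, a letter also records whether its position is a left end,
a right end, or an inner position of a link of this sort, or none of these.
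A finite automaton can check all these requirements.

Let a set of letters belong to $\clW$ if, for each sort, it contains a letter not marked as
inner, and it does not contain both a left end and a right end.

Let $w\in L$ be $\ell$-correct. The distance between the ends of a link is at most $\ell$,
since otherwise it has $\ell$ consecutive inner positions. It is at least $\ell$, since
otherwise both ends lie in a factor of length $\ell$. So all links have length $\ell$, and
$x_i(k+1)=y_i(k)$ for $k<m$. Thus $w$ describes a halting computation.

Conversely, encode a halting computation by blocks of an odd length $\ell$ exceeding all
counter values. Then all links have length $\ell$, and different links of the same sort are
separated by a whole block. So the word is $\ell$-correct. It remains so if we extend the
last block by unmarked positions, which allows us to meet the conditions on $|w|$.
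\end{proof}

\begin{theorem}\label{thm:mink1}
The logics $\ILog\MM_1$ and $\Log\MM_1$ are $\Pi^0_1$-complete.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:upper} and Proposition \ref{prop:systems}, it suffices to construct a
system that has a solution in $C_1$ iff a given machine halts. Take $L$ and $\clW$ from
Lemma \ref{lem:windows}. Choose a nondeterministic automaton for $L$ with one initial state,
which has no incoming transitions, and one final state, which has no outgoing transitions.
A {\em label} is a pair consisting of a transition of the automaton and an {\em index} in
$\ZZ/5\ZZ$.

The system begins with
$$R\subseteq D_0\lessdot D_1\lessdot D_2\lessdot D_3,\qquad
R\subseteq G_0\lessdot G_1\subseteq D_3.$$
By Lemma \ref{lem:slices}, this means that $R\subseteq D_0\cap G_0$, $D_j=H_{U-3+j}$ and
$G_j=H_{T-1+j}$ for some $U\geq 3$ and $1\leq T\leq U$. For each label $a$, take a variable
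$P_a$. We require the sets $P_a\setminus D_2$ to be pairwise disjoint with union
$D_3\setminus D_2$. So they write a word of $2U+1$ labels on the slice $t=U$. Every such word
can be obtained, since the union of $D_2$ with any subset of this slice is a downset.

The labels seen from a point $y$ are those $a$ for which $y\in\dn(P_a\setminus D_2)$.
Hence any condition on the set of labels seen from a point is given by an expression.
The points of $D_2\setminus D_1$, $D_1\setminus D_0$ and $G_1\setminus G_0$ see exactly the
factors of length $3$, $5$ and $\ell=2(U-T)+1$, respectively. So we can add inclusions
stating the following.
\begin{enumerate}
\item[(a)] Each factor of length $5$ contains all five indices.
\item[(b)] The indices in each factor of length $3$ form a set $\{j-1,j,j+1\}$. Whenever such
a factor contains labels with indices $r$ and $r+1$, the target state of the former is the
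source state of the latter.
\item[(c)] Each point of $R$ sees a transition from the initial state and a transition to
the final state.
\item[(d)] For each factor of length $\ell$, the set of letters read by its transitions is
in $\clW$.
\end{enumerate}

If the machine halts, take $w$ and $\ell$ from Lemma \ref{lem:windows}(2). Put $R=\{0\}$,
$U=(|w|-1)/2$, $T=(|w|-\ell)/2$. Write an accepting run on $w$ along the slice $t=U$, with
indices increasing by one. This is a solution.

Conversely, consider a solution. Let $r_1,r_2,r_3,r_4$ be the indices at four consecutive
positions. By (a), they are distinct. By (b), $\{r_2,r_3\}$ is the intersection of two
different triples of consecutive residues. So
$$r_3-r_2=\pm1,\qquad \{r_1,r_4\}=\{2r_2-r_3,\ 2r_3-r_2\}.$$
By the first equality, all differences of neighbouring indices are $\pm1$, except possibly
the first and the last. These differences are equal, since indices at distance two are
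distinct. By the second equality, the first and the last differences have the same value as
the others. Reflecting $C_1$ if necessary, we may assume that this value is $1$.

Now by (b) the transitions form a path in the automaton. By (c) and the choice of the
automaton, this path begins at the initial state and ends at the final state. By (d), the
word that it reads is $\ell$-correct. So the machine halts.
\end{proof}

\subsection{Corollaries}
A $\Pi^0_1$-hard set is not recursively enumerable. Also, the diamond of a partial order is
expressed by $p\vee\Di p$ in terms of the diamond of its irreflexive part. Hence:

\begin{corollary}
Let $F$ be $\MM_1$, or $\ZZ^n$ with $n\geq3$. None of the following logics has a recursive
axiomatization: the intermediate, modal and tense logics of $F$, and the modal and tense
logics of the irreflexive part of $F$.
\end{corollary}

The upsets of $\omega^n$ correspond to the monomial ideals of a polynomial ring in $n$
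variables over a field. So Theorems \ref{thm:plane} and \ref{thm:powers}, with
\cite{Bull65} for $n=1$, have the following algebraic form.

\begin{corollary}
The Heyting algebra of monomial ideals in $n\geq 1$ variables has a decidable equational
theory iff $n\leq2$.
\end{corollary}

\section{Minkowski lattices of higher dimension}\label{sec:high}

For $d\geq 2$, a point of $\MM_d$ has infinitely many immediate successors, so the counting
in Section \ref{sec:layers} breaks down. We show that the logic is then the same as in the
real case. As in \cite{Gol80,She83}, the task is to construct p-morphisms onto finite frames.
We obtain them from the circle of light directions.

We use two known facts. First, $\Sft$ is the logic of finite rooted preorders with a greatest
cluster \cite{CZ}. The second is the mapping form of the McKinsey--Tarski theorem
\cite{MT44,BBLM18}, applied to the circle $S^1$: for every finite rooted poset $T$ there is
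a surjection $h:S^1\to T$ such that preimages of upsets are open and images of open sets
are upsets.

For $a=(t,x)\in C_2$, put
$$I(a)=\{\xi\in S^1\mid t-x\cdot\xi<1\}.$$
This set is an open arc, the whole circle, or empty. For fixed $\xi$, the function
$t-x\cdot\xi$ is additive and non-negative on $C_2$. It follows that
\begin{equation}\label{eq:arcs}
I(0)=S^1,\qquad I(b)\subseteq I(a)\text{ for } a\leq b,\qquad I(a+(1,0,0))=\emp.
\end{equation}

\begin{lemma}\label{lem:arcs}
Let $\xi\in I(a)$, and let $O$ be a neighbourhood of $\xi$. Then $\xi\in I(b)\subseteq O$ for
some $b>a$ in $C_2$.
\end{lemma}
\begin{proof}
Write $\xi=(\cos2\alpha,\sin2\alpha)$. For integers $p,q$, the vector
$v=(p^2+q^2,\ p^2-q^2,\ 2pq)$ belongs to $C_2$. The value of $t-x\cdot\xi$ at $v$ is
$$p^2+q^2-(p^2-q^2)\cos2\alpha-2pq\sin2\alpha=2(p\sin\alpha-q\cos\alpha)^2.$$
There is a sequence of pairs $(p,q)$ along which $p^2+q^2\to\infty$ and this value tends to
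$0$. If $\tan\alpha$ is irrational, this follows from Dirichlet's approximation theorem.
Otherwise, take the multiples of a non-zero pair for which the value is $0$.

Put $b=a+v=(s,y)$. Far enough along the sequence, $b>a$ and $\xi\in I(b)$. Then
$s-1<|y|\leq s$, so $|y|\to\infty$. Every $\eta\in I(b)$ satisfies $y\cdot\eta>|y|-1$, so
the cosine of the angle between $\eta$ and $y$ exceeds $1-1/|y|$. Hence the diameter of
$I(b)$ tends to $0$, and eventually $I(b)\subseteq O$.
\end{proof}

\begin{theorem}\label{thm:minkd}
For every $d\geq2$, $\Log\MM_d=\Sft$.
\end{theorem}
\begin{proof}
The poset $\MM_d$ is directed, so it validates $\Sft$. Deleting the last $d-2$ coordinates
is a p-morphism from $C_d$ onto $C_2$. Hence it suffices to map $C_2$ p-morphically onto any
finite rooted preorder $F$ with a greatest cluster.

Unravel the poset of clusters of $F$ into a finite tree $T$, with the root at the bottom,
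and let $T^\top$ be $T$ with a new greatest element $\top$. For $w\in T$, let $F_w$ be the
corresponding cluster of $F$, and let $F_\top$ be the greatest cluster. Then $w\mapsto F_w$
is a p-morphism from $T^\top$ onto the poset of clusters. Take $h:S^1\to T$ as above.

Suppose that $I(a)\neq\emp$. Then $h[I(a)]$ is a non-empty upset in a finite tree, so it is
a disjoint union of sets of the form $\up w$. Their preimages are open, and $I(a)$ is
connected. Hence $h[I(a)]=\up w$ for a single $w\in T$; put $f(a)=w$. If $I(a)=\emp$, put
$f(a)=\top$. By \eqref{eq:arcs}, $f:C_2\to T^\top$ is monotone, and $f(0)$ is the root.
Moreover,
\begin{equation}\label{eq:back}
\text{if $f(a)\leq w$, then $f(b)=w$ for some $b>a$.}
\end{equation}
For $w=\top$, take $b=a+(1,0,0)$. Otherwise $w=h(\xi)$ for some $\xi\in I(a)$, and we apply
Lemma \ref{lem:arcs} with $O=h^{-1}[\up w]$.

By \eqref{eq:back}, each fibre $f^{-1}(w)$ is a non-empty countable poset without maximal
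points. So it has a map to $F_w$ under which the preimage of every element is cofinal in the
fibre. To construct it, enumerate the pairs $(a,z)\in f^{-1}(w)\times F_w$. For each pair,
send a previously unused point of the fibre above $a$ to $z$. Map the remaining points
to $F_w$ arbitrarily.

Let $g:C_2\to F$ be the union of these maps. It is monotone, since $f$ is. If $g(a)\leq z$,
then $z\in F_w$ for some $w\geq f(a)$. By \eqref{eq:back} and cofinality, $g(b)=z$ for some
$b\geq a$. So $g$ is a p-morphism. It is onto, since $g(0)$ is a root of $F$.
\end{proof}

\begin{remark}
Each $\MM_d$ maps p-morphically onto $\MM_1$, and $\MM_1$ maps p-morphically onto $\ZZ$.
Thus in the chain $\Log\MM_2\subseteq\Log\MM_1\subseteq\Log\ZZ$ the two outer logics are
finitely axiomatizable and decidable, while the middle one is not recursively enumerable.
\end{remark}

\end{document}
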